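# Rényi entropies of the massless Dirac field on Riemann surfaces of any genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The path integral over a bordered Riemann surface prepares a state of the massless Dirac field on the boundary circles. For an annulus, whose double is a torus, each circle is in a thermal state. We compute the Rényi entropies of these states for every surface, every flat $U(1)$ connection, every finite union of arcs and circles, and every real order $n>0$. The result is a Dirichlet energy term proportional to $1+1/n$, plus an integral of the phase of a Riemann theta function. We prove that the second term averages to zero over flat connections, and that its absolute value is at most $g\log 2$ per chirality, where $g$ is the genus of the double. This constant is optimal for every $g$ and $n$. It follows that the Rényi mutual information violates positivity and monotonicity by at most an amount linear in $g$. For every $n>2$, violations of that order do occur.

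## I. Introduction

Our understanding of entanglement in quantum field theory relies on a small number of solvable examples. In such an example one would like to know the Rényi entropies of the state $\rho$ reduced to a region,

$$S_n=\frac{1}{1-n}\log\operatorname{Tr}\rho^n,\qquad n>0,\tag{1}$$

whose limit $n\to1$ is the entanglement entropy. For separated regions $A$ and $B$, their ultraviolet divergences cancel in the Rényi mutual information (RMI),

$$I_n(A:B)=S_n(A)+S_n(B)-S_n(A\cup B).\tag{2}$$

The best understood example is the massless Dirac field in $1+1$ dimensions. Its vacuum entropies were found in [1], and rigorous treatments of the mutual information appear in [2]. The entropies on the torus were obtained with replicas in [3,4], and the case $n=1$ was derived from the resolvent of the correlator in [5]. Blanco, Ferreira Chase, Laurnagaray and Pérez-Nadal [6] extended the resolvent calculation to all $n>0$. They also found very small violations of positivity and monotonicity of the RMI, and asked whether the smallness has a general cause.

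The torus belongs to an infinite family. A surface $M$ with $h$ handles and $r$ boundary circles prepares a state on those circles, whose correlators live on the double of $M$, a closed surface of genus

$$g=2h+r-1.$$

The vacuum has $g=0$, the thermofield double has $g=1$, and the pair of pants has $g=2$. These multiboundary states have been studied holographically and in degeneration limits [7], and numerically for free fermions [8]. We know of no exact formula for their entropies at real $n$ when $g\ge2$.

In this paper we obtain such a formula for the whole family. For each chirality it has the structure

$$S_n(V)=\frac1{24}\Big(1+\frac1n\Big)\mathcal E(V)+\Delta S_n(V),\qquad |\Delta S_n(V)|\le g\log2 .\tag{3}$$

Here $\mathcal E/\pi$ is the regulated Dirichlet energy of the harmonic function equal to $1$ on $V$ and $0$ on the rest of the boundary, and $\Delta S_n$ is an explicit one-dimensional integral. The main result of [6] is the case $g=1$, with $V$ on one circle and periodic or antiperiodic boundary conditions. The bound in (3) is uniform in the moduli, the connection, the region and the order. It lets us address the question raised in [6]: topology limits the violations, but they need not be small.

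Several of our ingredients come from earlier work. The relation between entropy and charge statistics is due to Klich and Levitov [9]. The theta-function form of fermion determinants with smooth sources is familiar from bosonization and soliton theory [10]; see [11] for a recent general framework. For planar domains, Clancey expressed the resolvents of Toeplitz operators through theta functions, and Aryana and Clancey related their eigenvalues to theta zeros [12]. The proof of the bound uses an existence theorem of Černe [13].

Section II expresses entropy differences through a determinant. Section III evaluates the determinant and derives (3). Section IV treats particular cases and shows that the bound is optimal. Section V deals with the RMI, and section VI contains a discussion. Two appendices supply the geometric and operator-theoretic details.

## II. Entropy differences between Gaussian states

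Consider a one-component complex fermion on a finite union $\Gamma$ of circles, in a pure, charge-conserving Gaussian state. The correlator $P(x,y)=\langle\psi^\dagger(y)\psi(x)\rangle$ is an orthogonal projector on $L^2(\Gamma)$. A region $V$ will always be a finite union of arcs and whole circles. If $G$ is the compression of $P$ to $L^2(V)$, then formally [14]

$$S_n=\operatorname{Tr}f_n(G),\qquad f_n(\lambda)=\frac{\log[\lambda^n+(1-\lambda)^n]}{1-n}.\tag{4}$$

This diverges when $V$ has endpoints, so we compare with a reference projector $P_0$, which may live on another union of circles. We assume that the two spaces share a neighborhood $U$ of $\overline V$ on which the kernels differ by a smooth function. The singular values of $G-G_0$ then decay faster than any power, and

$$Z(t)=\det\Big\{[1+(e^t-1)G]\,[1+(e^t-1)G_0]^{-1}\Big\}\tag{5}$$

is analytic and nonzero for $|\operatorname{Im}t|<\pi$. It equals the perturbation determinant $\det[(G-z)(G_0-z)^{-1}]$ at $z=1/(1-e^t)$.

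Krein's theorem [15] provides a real integrable function $\xi$ on $(0,1)$, the spectral shift function, such that

$$\log Z(t)=\int_0^1d\lambda\,\xi(\lambda)\,\partial_\lambda\log[1+(e^t-1)\lambda]\tag{6}$$

and $\operatorname{Tr}[f(G)-f(G_0)]=\int\xi f'$ for smooth $f$. If $G-G_0$ is positive and has rank at most $d$, then $0\le\xi\le d$.

Introduce the modular energy $q$ through $\lambda_q=1/(1+e^q)$. As $f_n$ is symmetric under $\lambda\to1-\lambda$, we only need the combination

$$\mathcal N(q)\equiv\xi(\lambda_q)-\xi(\lambda_{-q})=\frac1\pi\lim_{s\uparrow\pi}\operatorname{Im}\big[\log Z(q+is)-\log Z(-q+is)\big].\tag{7}$$

The second equality holds for almost every $q$, by Stieltjes inversion of (6). The trace formula becomes

$$S_n-S_n^0\equiv\operatorname{Tr}[f_n(G)-f_n(G_0)]=\int_0^\infty dq\,w_n(q)\,\mathcal N(q),\tag{8}$$

where

$$w_n(q)=-\frac{d}{dq}f_n(\lambda_q)=\frac n{n-1}\Big[\frac1{1+e^q}-\frac1{1+e^{nq}}\Big].\tag{9}$$

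The function $f_n$ need not be smooth at $0$ and $1$. Appendix B shows that the operator in (8) is nevertheless trace class for all $n>0$, and that (8) holds whenever $\mathcal N$ is polynomially bounded. The weight $w_n$ is positive for $q>0$ and satisfies

$$\int_0^\infty w_n\,dq=\log2,\qquad\int_0^\infty q\,w_n\,dq=\frac{\pi^2}{12}\Big(1+\frac1n\Big).\tag{10}$$

To compute $Z$ we first smooth the indicator function $\chi_V$. For a bounded real function $\varphi$ supported in $U$, set $D=1+(e^{t\varphi}-1)P$ with $t$ real. This operator is block triangular with respect to $P$, with diagonal blocks $Pe^{t\varphi}P$ and $1$. Hence it is invertible, with a bound depending only on $\|t\varphi\|_\infty$. Both $D$ and $D^{-1}$ preserve $L^2(U)$, and on that space we define $Z_\varphi(t)=\det(DD_0^{-1})$. For $\varphi=\chi_V$ this reduces to (5).

Let $P^\varphi=e^{\varphi/2}P(Pe^\varphi P)^{-1}Pe^{\varphi/2}$ be the orthogonal projector onto $e^{\varphi/2}\operatorname{Ran}P$. Since $PD^{-1}=(Pe^{t\varphi}P)^{-1}P$, we have $\dot DD^{-1}=\varphi\, e^{t\varphi/2}P^{t\varphi}e^{-t\varphi/2}$. Therefore

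$$\frac d{dt}\log Z_\varphi=\operatorname{Tr}\big[\dot DD^{-1}-\dot D_0D_0^{-1}\big]=\operatorname{Tr}\big[\varphi\,(P^{t\varphi}-P_0^{t\varphi})\big].\tag{11}$$

The smoothing can be removed at the end. If $\varphi\to\chi_V$ boundedly and almost everywhere, then $e^{t\varphi}$, $D_0^{-1}$ and their adjoints converge strongly. Thus $DD_0^{-1}-1=(e^{t\varphi}-1)(P-P_0)D_0^{-1}$ converges in trace norm on $L^2(U)$, and $Z_\varphi\to Z$.

## III. Rényi entropies of the massless field on a Riemann surface

### A. Massless field on a bordered surface

Let $M$ be a compact connected Riemann surface with nonempty oriented boundary $\Gamma$. Let $X$ be its double and $J$ the reflection of $X$ that fixes $\Gamma$.

Choose $g$ disjoint arcs $c_j$ that cut $M$ into a disc, and loops $\gamma_j$ in $M$ with intersection numbers $c_i\cdot\gamma_j=\delta_{ij}$. The cycles $a_j=c_j-Jc_j$ extend to a canonical homology basis of $X$, in which $b_j$ is $\gamma_j$ plus a combination of $a$-cycles. This choice of basis is essential for what follows.

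Let $\omega=(\omega_1,\dots,\omega_g)$ be the holomorphic differentials with $\oint_{a_i}\omega_j=\delta_{ij}$, and let $\tau$ be their matrix of $b$-periods. We use the theta function

$$\theta(z)=\sum_{m\in\mathbb Z^g}e^{i\pi m\cdot\tau m+2\pi i\,m\cdot z}\tag{12}$$

and the prime form [16], which behaves as $E(x,y)=(x-y)[1+O((x-y)^2)]$ in any local coordinate. Because $J$ reverses the $a$-cycles, $\overline{J^*\omega}=-\omega$. In particular, $\omega$ is imaginary along $\Gamma$.

The field is a spinor coupled to a flat $U(1)$ connection on $M$. The possible monodromies, including all spin structures, are labeled by a twist $\alpha\in\mathbb R^g/\mathbb Z^g$. For one chirality, the state prepared on $\Gamma$ is the Gaussian state whose projector $P_\alpha$ has as its range the space $H_\alpha$ of square-integrable boundary values of holomorphic spinors [10]. Its kernel is

$$P_\alpha(x,y)=\frac i{2\pi}\,\frac{\theta\big(\alpha+\int_y^x\omega\big)}{\theta(\alpha)\,E(x,y)},\tag{13}$$

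where $x$ approaches $\Gamma$ from inside $M$. Appendix A verifies this and shows that $\theta(\alpha)\neq0$ for real $\alpha$. By the quasiperiodicity of $\theta$, a shift $\alpha\to\alpha+v$ multiplies the monodromy along $\gamma_j$ by $e^{-2\pi iv_j}$.

The other chirality has projector $1-P_\alpha$ and the same entropies. **All formulas below refer to one chirality**, and should be doubled for the full Dirac field.

We also need some potential theory. Given a smooth real function $\varphi$ on $\Gamma$, let $u$ be its harmonic extension to $M$ and $\tilde u$ the multivalued harmonic conjugate. Define

$$\mathcal E(\varphi)=\pi\int_M|\nabla u|^2=\pi\int_\Gamma\varphi\,d\tilde u,\qquad v(\varphi)=\frac i{2\pi}\int_\Gamma\varphi\,\omega\in\mathbb R^g .\tag{14}$$

The bidifferential $W=d_xd_y\log E(x,y)$ is nonnegative on $\Gamma\times\Gamma$, and one has (see appendix A)

$$\mathcal E(\varphi)=\frac12\iint_{\Gamma\times\Gamma}W(x,y)\,[\varphi(x)-\varphi(y)]^2,\qquad\oint_{\gamma_j}d\tilde u=-4\pi v_j(\varphi).\tag{15}$$

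The map $\varphi\mapsto v(\varphi)$ is onto $\mathbb R^g$, because a nonzero holomorphic differential cannot vanish along $\Gamma$.

### B. The determinant

The multivalued holomorphic function $F=e^{(u+i\tilde u)/2}$ has no zeros, and its modulus on $\Gamma$ is $e^{\varphi/2}$. By (15), its monodromy along $\gamma_j$ is $e^{-2\pi iv_j}$, with $v=v(\varphi)$. Hence

$$FH_\alpha=H_{\alpha+v},\qquad P_\alpha^\varphi=e^{-i\tilde u/2}\,P_{\alpha+v}\,e^{i\tilde u/2}.\tag{16}$$

Insert (13) and expand around $x=y$. The kernel $P^\varphi_\alpha$ is $\frac{i}{2\pi}(x-y+i0)^{-1}$ plus a smooth function, whose diagonal is the one-form

$$\frac{d\tilde u}{4\pi}+\frac i{2\pi}\,\omega\cdot\nabla\log\theta(\alpha+v).\tag{17}$$

This expression uses a locally flat frame. To identify spinors with functions on $\Gamma$, we fix coordinates on the circles and a smooth unitary frame. The change of frame adds to (17) a real one-form independent of $\varphi$.

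Suppose that $P_0$ is also prepared by a surface, or by a disjoint union of surfaces. The trace in (11) is then the integral of $\varphi$ against the difference of two expressions (17), evaluated for $t\varphi$. Using (14) and integrating in $t$, we find

$$\log Z_\varphi(t)=ct+\frac{\mathcal E-\mathcal E_0}{8\pi^2}\,t^2+\Phi_\alpha(t)-\Phi^0(t),\qquad\Phi_\alpha(t)=\log\frac{\theta(\alpha+tv)}{\theta(\alpha)}.\tag{18}$$

Here $c$ is real, and $\mathcal E_0$ and $\Phi^0$ are the corresponding reference quantities, summed over components.

Our basic reference is the vacuum, prepared by one disc for each circle of $\Gamma$. It has $\Phi^0=0$. Its kernel $W_0$ equals $(\pi/L)^2/\sin^2[\pi(x-y)/L]$ on a circle of length $L$ and vanishes between different circles. Since $W-W_0$ is bounded, we may let $\varphi\to\chi_V$ in (18). The equation then holds for $Z(t)$, with

$$v=\frac i{2\pi}\int_V\omega,\qquad\mathcal E(V)=\int_V\int_{\Gamma\setminus V}W(x,y).\tag{19}$$

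If $V$ has endpoints, we regulate $\mathcal E$ by omitting pairs of points closer than $\epsilon$. The difference $\mathcal E-\mathcal E_0$ needs no regulator.

By analytic continuation, the formula for $Z$ holds throughout the strip $|\operatorname{Im}t|<\pi$. In particular, $\theta(\alpha+tv)$ has no zeros there. So $\Phi_\alpha$ has a unique analytic branch in the strip with $\Phi_\alpha(0)=0$. By (6), this branch is real for real $t$.

### C. A bound on the phase

For $0<s<\pi$ define

$$N_\alpha(q,s)=\frac1\pi\operatorname{Im}\big[\Phi_\alpha(q+is)-\Phi_\alpha(-q+is)\big],\tag{20}$$

and let $N_\alpha(q)$ be its limit as $s\uparrow\pi$. The limit exists outside a discrete set of $q$, since $\theta(\alpha+tv)$ is entire in $t$. We bound $N_\alpha$ by showing that it has zero average in $\alpha$ and varies by at most $g$.

Since $\Phi_\alpha$ is real on the real axis,

$$\operatorname{Im}\Phi_\alpha(\pm q+is)=\operatorname{Im}\Phi_{\alpha\pm qv}(is).$$

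The two terms in (20) are thus translates of one continuous periodic function of $\alpha$, which gives

$$\int_{\mathbb R^g/\mathbb Z^g}d\alpha\,N_\alpha(q,s)=0.\tag{21}$$

To compare two twists we multiply by a multivalued function with unit modulus on $\Gamma$, a standard device in the theory of Hardy spaces [17]. Its number of zeros is controlled by Černe's theorem [13]. Given a smooth family of smooth Jordan curves surrounding the origin, one for each $x\in\Gamma$, the theorem provides a holomorphic function on $M$, smooth up to $\Gamma$, whose value at each $x$ lies on the corresponding curve and which has at most $2h+r-1=g$ zeros, counted with multiplicity.

Given $\alpha$ and $\alpha'$, choose a smooth $\varphi$ with $v(\varphi)=\alpha'-\alpha$, and let $F$ be as in (16). Applying the theorem to circles, we get a holomorphic function $Q$ with at most $g$ zeros and $|Q|=e^{\varphi/2}$ on $\Gamma$. Then $\Lambda=Q/F$ has unit modulus on $\Gamma$, and

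$$\Lambda H_{\alpha'}=QH_\alpha .\tag{22}$$

The right side consists of the elements of $H_\alpha$ that vanish at the zeros of $Q$, so its codimension in $H_\alpha$ is at most $g$. Therefore $P_\alpha-\Lambda P_{\alpha'}\Lambda^{-1}$ is a projector of rank at most $g$.

Now use $P_0=\Lambda P_{\alpha'}\Lambda^{-1}$ as the reference. Then $G-G_0$ is positive and has rank at most $g$, so $0\le\xi\le g$. For $\operatorname{Im}t=s$, the kernel multiplying $\xi$ in (6) has a positive imaginary part whose integral is $s$. Hence

$$0\le\operatorname{Im}\log Z(\pm q+is)\le gs.$$

On the other hand, this $P_0$ is just $P_{\alpha'}$ in another frame, so (18) reads $\log Z=ct+\Phi_\alpha-\Phi_{\alpha'}$. Subtracting the imaginary parts at $q+is$ and $-q+is$ eliminates $c$ and gives

$$|N_\alpha(q,s)-N_{\alpha'}(q,s)|\le g.$$

We average over $\alpha'$, use (21), and let $s\uparrow\pi$. The result is

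$$|N_\alpha(q)|\le g.\tag{23}$$

### D. Rényi entropies

We return to the vacuum reference. Equations (7) and (18) give

$$\mathcal N(q)=\frac{\mathcal E-\mathcal E_0}{2\pi^2}\,q+N_\alpha(q).\tag{24}$$

By (23) this grows at most linearly, so (8) applies. The first term is integrated with (10). Adding the regulated vacuum entropy $S_n^0=\frac1{24}(1+\frac1n)\mathcal E_0$ of [1], which is the only step involving a cutoff, we obtain

$$\boxed{S_n(V)=\frac1{24}\Big(1+\frac1n\Big)\mathcal E(V)+\Delta S_n(V)}\tag{25}$$

with

$$\boxed{\Delta S_n(V)=\frac1\pi\int_0^\infty dq\,w_n(q)\,\arg\frac{\theta\big(\alpha+(q+i\pi)v\big)}{\theta\big(\alpha+(-q+i\pi)v\big)}.}\tag{26}$$

The quantities $v$ and $\mathcal E$ are given by (19), and the branch of the argument is fixed by (20). Equations (10), (21) and (23), together with dominated convergence, imply

$$\boxed{|\Delta S_n(V)|\le g\log2,\qquad\int_{\mathbb R^g/\mathbb Z^g}d\alpha\,\Delta S_n(V)=0.}\tag{27}$$

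Equations (25)–(27) are our main result. They hold for every $M$, $\alpha$, $V$ and $n>0$, and they pass to the limit $n\to\infty$.

The first term of (25) is therefore the exact average of the entropy over flat connections. The second depends on the region only through the $g$ numbers $v_j$, however many components the region has. Smooth position-dependent chemical potentials are also covered: by (16), replacing $H_\alpha$ with $e^{\varphi/2}H_\alpha$ only shifts $\alpha$, up to a local phase that does not affect entropies.

## IV. Particular cases

### A. The torus

Let $M$ be the annulus $0\le\operatorname{Im}z\le\beta/2$ with $z\sim z+L$. Then $\omega=i\,dz/\beta$ and $\tau=iL/\beta$. If $V$ has total length $\ell$ on the lower circle and $\ell'$ on the upper one,

$$v=\frac{\ell'-\ell}{2\pi\beta}.\tag{28}$$

In particular, $\Delta S_n$ vanishes whenever the region has equal lengths on the two sides of the thermofield double.

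The setting of [6] is $\ell'=0$ and $\alpha=(1-\nu)/2$, with $\nu=0$ for periodic and $\nu=1$ for antiperiodic boundary conditions. The Weierstrass functions used there are

$$\sigma(z)=e^{\kappa z^2}E(z,0),\qquad\sigma_\nu(z)=e^{\kappa z^2}\frac{\theta(\alpha+iz/\beta)}{\theta(\alpha)},\qquad\kappa=\frac{\zeta(i\beta/2)}{i\beta}.$$

In the notation of [6], $\mathcal E/2=\Xi_\sigma-\kappa\ell^2$, up to a rescaling of $\epsilon$. With $\zeta_\nu=\sigma_\nu'/\sigma_\nu$, the density of modular energies for both chiralities is then

$$\frac{\mathcal E}{2\pi^2}+\frac2\pi\,\partial_q\operatorname{Im}\Phi_\alpha(q+i\pi)=\frac1{\pi^2}\Big[\Xi_\sigma-\ell\operatorname{Re}\zeta_\nu\Big(\frac\ell2+\frac{iq\ell}{2\pi}\Big)\Big],\tag{29}$$

since the terms with $\kappa$ cancel. This is the density found in [6].

### B. Entanglement entropy and integer order

For integer $n\ge2$ we have $\lambda^n+(1-\lambda)^n=\prod_k[1+(e^{2\pi ik/n}-1)\lambda]$, where $k$ runs from $-(n-1)/2$ to $(n-1)/2$ in unit steps. Equations (6) and (18) then give

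$$\Delta S_n=\frac1{1-n}\sum_k\log\left|\frac{\theta(\alpha+2\pi ikv/n)}{\theta(\alpha)}\right|.\tag{30}$$

This has the form expected from replicas and bosonization, and it extends the torus formula of [3,4].

For $n=1$ we use the elementary integral

$$f_1'(\lambda)=\int_0^\infty\frac{(1-2\lambda)\,dt}{1+4\lambda(1-\lambda)\sinh^2(t/2)}.$$

Combined with (6), it expresses $S_1-S_1^0$ as the integral of $\log[Z(t)Z(-t)]/[4\sinh^2(t/2)]$, a version of the formula of [9]. Thus

$$S_1=\frac{\mathcal E}{12}+\int_0^\infty\frac{dt}{4\sinh^2(t/2)}\,\log\frac{\theta(\alpha+tv)\,\theta(\alpha-tv)}{\theta(\alpha)^2}.\tag{31}$$

### C. Whole boundary circles

If $V$ is a union of whole circles, then $G_0$ is a projector, $S_n^0=\mathcal E_0=0$, and no cutoff is needed. The quantity $\mathcal E/\pi$ is the capacitance between $V$ and the other circles.

In this case the spectrum of $G$ in $(0,1)$ is discrete and is given by the zeros of the perturbation determinant. The modular energies are therefore the real solutions of

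$$\theta\big(\alpha+(q+i\pi)v\big)=0,\tag{32}$$

counted with multiplicity, and $\mathcal N(q)$ is the number of them in $(-q,q)$. Compare [12] for planar Toeplitz operators.

Suppose now that $M$ is planar, with outer circle $\Gamma_0$ and inner circles $\Gamma_1,\dots,\Gamma_g$. Let $u_j$ be the harmonic function equal to $1$ on $\Gamma_j$ and $0$ on the other circles, and define

$$C_{ij}=\int_M\nabla u_i\cdot\nabla u_j,\qquad\Omega=2\pi C^{-1}.$$

Take $c_j$ to run from $\Gamma_0$ to $\Gamma_j$, and $b_j=\Gamma_j$. Then $\omega_j=\partial u_j$ and $\tau=iC/2$. A union of inner circles is specified by a vector $\chi\in\{0,1\}^g$, and has $v=-C\chi/4\pi$ and $\mathcal E=\pi\,\chi\cdot C\chi$.

Poisson summation gives $\theta(z)\propto\sum_me^{-(m+z)\cdot\Omega(m+z)}$. On substitution into (18) the terms quadratic in $t$ cancel, leaving

$$Z(t)=e^{c't}\sum_{m\in\mathbb Z^g}p_m\,e^{t\chi\cdot m},\qquad p_m\propto e^{-(m+\alpha)\cdot\Omega(m+\alpha)},\qquad\sum_mp_m=1,\tag{33}$$

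with $c'$ real.

### D. Small holes

Let $\mathcal G_D$ be the Green function of the unit disc, with singularity $-\log|z-z'|$. Fix distinct points $z_1,\dots,z_g$, remove the holes $\{\mathcal G_D(z,z_j)>R\}$, and let $R\to\infty$.

Set $\Omega^0_{jj}=R$ and $\Omega^0_{ij}=\mathcal G_D(z_i,z_j)$ for $i\ne j$. On $\Gamma_i$, the function $\mathcal G_D(\cdot,z_j)$ equals $\Omega^0_{ij}+O(e^{-R})$ and has flux $2\pi\delta_{ij}$. The normal derivative of $u_k$ has constant sign on each circle, so Green's identity gives

$$C\Omega^0=2\pi\mathbb 1+O(e^{-R}\|C\|).$$

It follows that $C=O(1/R)$ and $\Omega-\Omega^0\to0$. In particular $\mathcal E\to0$.

Fix $y>0$ and choose $\alpha$ so that $2(\Omega\alpha)_j=-\Omega_{jj}-\log y$. Then

$$p_m\propto y^{\sum_jm_j}\exp\Big[-\sum_j\Omega_{jj}\,m_j(m_j-1)-\sum_{i\ne j}\Omega_{ij}\,m_im_j\Big].\tag{34}$$

As $R\to\infty$ only $m\in\{0,1\}^g$ survive, with pair interactions $\mathcal G_D(z_i,z_j)$. The sum in (33) converges locally uniformly for complex $t$, by Gaussian domination. We may afterwards move the points $z_j$ and pass to a diagonal sequence of surfaces.

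Suppose that, along such a sequence, the sum in (33) tends to $(1-p+pe^t)^d$ with $0<p<1$. By Hurwitz's theorem, $d$ modular energies tend to $\log[(1-p)/p]$ and all others escape to infinity. Since $\mathcal N(q)\le g+q\mathcal E/2\pi^2$, dominated convergence in (8) yields

$$S_n\to d\,f_n(p).\tag{35}$$

Now take $y=1$ and send the $z_j$ to distinct points of the outer circle, so that all interactions vanish. The $m_j$ become independent fair bits. For the union of all inner circles we get $S_n\to g\log2$ while $\mathcal E\to0$. Hence the constant in (27) cannot be lowered for any $g$ or $n$.

## V. Rényi mutual information

For regions with disjoint closures, (25) gives

$$I_n(A:B)=\frac1{12}\Big(1+\frac1n\Big)\int_A\int_BW+\Delta S_n(A)+\Delta S_n(B)-\Delta S_n(A\cup B).\tag{36}$$

This also follows without any cutoff. Take as reference two copies of the state, with $A$ in the first and $B$ in the second. Then $G_0=G_A\oplus G_B$ and $\mathcal E-\mathcal E_0=-2\int_A\int_BW$. Equations (8) and (18) show that (36) equals $\operatorname{Tr}[f_n(G_0)-f_n(G)]$.

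Since $W\ge0$, the first term of (36) is nonnegative, monotonic, and additive in each region. By (27), the RMI averaged over $\alpha$ has these three properties for every $n$. For each individual twist,

$$I_n(A:B)\ge-3g\log2,\qquad I_n(A:B')-I_n(A:B)\ge-4g\log2\quad\text{if }B\subset B'.\tag{37}$$

Both bounds are independent of the moduli and of the number of intervals.

For $n\le2$, fermionic Gaussian states with finitely many modes have nonnegative RMI [18]. The reason is that $f_n$ is concave in this range [19], and deleting the off-diagonal blocks of a Hermitian matrix cannot decrease the trace of a concave function.

This extends to our setting. Compress $G$ and $G_0$ by finite-rank projectors that commute with $\chi_A$ and increase to the identity. Because $G-G_0$ is trace class, the inequality survives the limit for concave polynomials. Hence $\int\xi k\le0$ for every nonincreasing polynomial $k$ on $[0,1]$, and by Bernstein approximation for every continuous nonincreasing $k$. Taking symmetric truncations of $f_n'$ and using dominated convergence in (8), we obtain $I_n\ge0$ for $n\le2$.

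The case $n=2$ improves (37) at nearby orders. The first term of (36) cancels in $I_n-\frac{2(n+1)}{3n}I_2$, so $I_2\ge0$ and (23) give

$$I_n\ge-3g\,k_n,\qquad k_n=\min\Big\{\log2,\ \int_0^\infty\Big|w_n-\frac{2(n+1)}{3n}\,w_2\Big|\,dq\Big\}.\tag{38}$$

Note that $k_n\to0$ as $n\to2$.

For $n>2$, negative RMI is known in lattice Gaussian states [18,20]. We now show that it occurs for our states at every such order, and grows with $g$. In the construction of section IV D, group the points $z_j$ into $d=\lfloor g/2\rfloor$ pairs. Let $\mathcal G_D(z_i,z_j)\to\infty$ within each pair and $\mathcal G_D(z_i,z_j)\to0$ otherwise.

By (34) the pairs become independent. Each takes the values $(0,0)$, $(1,0)$ and $(0,1)$ with probabilities $1-2p$, $p$ and $p$, where $p=y/(1+2y)$. Let $A$ contain the first circle of each pair and $B$ the second. Applying (35) three times gives

$$I_n(A:B)\to\lfloor g/2\rfloor\,\big[2f_n(p)-f_n(2p)\big].\tag{39}$$

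For $n>2$ we have $f_n(p)=\frac n{n-1}(p+p^2/2)+o(p^2)$, so the bracket equals $-\frac n{n-1}p^2+o(p^2)$. Consequently

$$\delta_n\equiv\sup_{0<p<1/2}\big[f_n(2p)-2f_n(p)\big]>0.$$

Taking the infimum over all surfaces, twists and regions at fixed $g$, we conclude that

$$-3g\,k_n\ \le\ \inf I_n(A:B)\ \le\ -\lfloor g/2\rfloor\,\delta_n,\qquad n>2.\tag{40}$$

For every $g\ge2$, positivity thus holds for all states and regions exactly when $n\le2$. Above that order, the worst violation grows linearly with $g$. For example, $p=1/4$ on the pair of pants gives $I_\infty\to\log(8/9)$ per chirality. Since $I_n(A:\varnothing)=0$, these examples violate monotonicity by the same amounts.

## VI. Discussion

We have extended the torus Rényi entropies of [3,4,6] to all bordered Riemann surfaces and flat $U(1)$ connections, with regions spread over any number of boundary circles. Up to an error of at most $g\log2$, which is optimal, every entropy is determined by a classical electrostatic problem on the surface. On average over connections there is no error.

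This also accounts for the pattern of violations of the entropy inequalities. They are absent at $g=0$, uniformly bounded at each fixed $g$, and unbounded as $g\to\infty$ when $n>2$. The very small values seen in [6] are not a general feature of the theory, as the pair of pants already shows. The two constants in (40) do not match, and we have not determined the optimal one.

Our calculation treats the fermion with a fixed spin structure and connection. Summing the path integral over spin structures produces non-Gaussian states, to which the method does not directly apply.

## Appendix A: The projector and the Dirichlet energy

We check the classical facts used in section III A, in our homology basis. Background can be found in [16].

*The projector.* Let $\mathcal L$ be the twisted spin bundle on $M$, and $K$ the canonical bundle. Near $\Gamma$, use flat unitary frames and coordinates that are real on $\Gamma$. The transition functions are constant phases times $(dz'/dz)^{1/2}$. The conjugate mirror image of $K\otimes\mathcal L^{-1}$, a bundle on $JM$, has the same transition functions, so the two glue to a bundle $\hat{\mathcal L}$ on $X$. A spin structure doubles to a spin structure, with some half-integer characteristic $\delta$. Phase jumps across the $c_j$ double to phase jumps across the $a_j$.

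If $f$ and $f'$ are holomorphic sections over $M$ and $JM$ respectively, then $f(z)\overline{f'(Jz)}$ is a holomorphic one-form on $M$. Its integral over $\Gamma$ vanishes, so the boundary values of $f$ and $f'$ are orthogonal. A global holomorphic section of $\hat{\mathcal L}$ would be orthogonal to itself, and so must vanish. By Riemann's vanishing theorem, $\theta[\delta]$ has no real zeros.

It follows that $\delta$ is even. Moreover, $\theta[\delta]$ is periodic under each unit translation, since an even antiperiodic function vanishes at half the translation. Hence $\theta[\delta]$ is a real translate of $\theta$, and we absorb the translation into $\alpha$.

The quotient in (13) is the Szegő kernel of $\hat{\mathcal L}$, whose only singularity is the pole $1/(x-y)$. For smooth $f$, the integral $\int_\Gamma P_\alpha(x,y)f(y)$ is holomorphic off $\Gamma$ and jumps by $f$ across it. Thus $f=f_+-f_-$, with $f_+\in H_\alpha$ and $f_-\perp H_\alpha$. This proves (13).

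*The periods.* The closed form $\eta_j=2\operatorname{Re}\omega_j$ vanishes along $\Gamma$ and satisfies $\int_{c_i}\eta_j=\delta_{ij}$, so it is Poincaré dual to $\gamma_j$. Using $d\tilde u=*du$ and $*\eta_j=2\operatorname{Im}\omega_j$,

$$\oint_{\gamma_j}d\tilde u=\int_M\eta_j\wedge*du=\int_Mdu\wedge*\eta_j=-2i\int_\Gamma\varphi\,\omega_j=-4\pi v_j .$$

*The energy.* Let $\mathcal G(z,z')$ be the Dirichlet Green function of $M$, extended to $X$ as an odd function of $z$. The form $*d\mathcal G$ is invariant under $J$, so its $a$-periods vanish. Therefore $-2\partial_z\mathcal G$ is the normalized differential $d_z\log[E(z,z')/E(z,Jz')]$, and $W=-2\partial_z\partial_{z'}\mathcal G$.

On the boundary, this says that $W$ is half the inward normal derivative of $\mathcal G$ in both variables. That derivative is nonnegative because $\mathcal G>0$ inside $M$. Differentiating the Poisson formula for $u$ gives

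$$d\tilde u(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{y\in\Gamma}W(x,y)\,[\varphi(x)-\varphi(y)].$$

Substituting into (14) and symmetrizing proves the first equation of (15).

## Appendix B: The trace formula for all orders

We give a direct proof of the estimate needed for (8). More general estimates of this kind are in [21].

Let $F$ be a smooth function on $\mathbb R$ supported in a fixed compact set. Expand it as $F=\sum_{m\in\mathbb Z}c_m\kappa^m$ in powers of $\kappa(x)=(x-i)/(x+i)$. The sum $\sum|mc_m|$ is controlled by the $C^3$ norm of $F$. For bounded self-adjoint $Y$ and $Y_0$, unitarity gives

$$\|\kappa(Y)^m-\kappa(Y_0)^m\|_1\le|m|\,\|\kappa(Y)-\kappa(Y_0)\|_1.$$

Suppose $Y-Y_0$ is trace class, with singular values $\sigma_i$. Split it into the part with $\sigma_i>1$ and the rest. By the resolvent identity, the first part changes $\kappa$ by an operator of the same rank and of norm at most $2$. The second changes it, in trace norm, by at most twice its own trace norm. Hence

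$$\|F(Y)-F(Y_0)\|_1\le2\sum_m|mc_m|\,\sum_i\min(1,\sigma_i).\tag{B1}$$

Fix $0<\gamma<\min(n,1)$. Near $0$ we have $|f_n^{(k)}(\lambda)|\le C_k\lambda^{\gamma-k}$, and similarly near $1$. A smooth dyadic partition of unity, symmetric under $\lambda\to1-\lambda$, gives a uniformly convergent expansion $f_n=\sum_jf_{n,j}$. The part of $f_{n,j}$ near $0$ has the form $2^{-j\gamma}F_j(2^j\lambda)$, where the $F_j$ have a common compact support and bounded $C^3$ norms. The part near $1$ is its mirror image.

Apply (B1) with $Y=2^jG$ and with $Y=2^j(1-G)$, and use $\min(1,\sigma)\le\sigma^{\gamma/2}$. The rapid decay of the singular values of $G-G_0$ gives

$$\|f_{n,j}(G)-f_{n,j}(G_0)\|_1=O(2^{-j\gamma/2}).$$

So $f_n(G)-f_n(G_0)$ is trace class, and its trace can be computed term by term.

Krein's formula applies to each smooth term. As a function of $q$, $f_{n,j}$ has a derivative of size $O(2^{-j\gamma})$, supported where $|q|=j\log2+O(1)$. If $\mathcal N$ is polynomially bounded, the resulting integrals are absolutely summable, and their sum is (8).
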